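\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ftor}{\overline F_2^{\rm tor}}
\newcommand{\Fsemi}{\overline F_2^{\rm semi}}
\newcommand{\Fslc}{\overline F_2^{\rm slc}}
\newcommand{\Fbb}{\overline F_2^{\rm BB}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fK}{\mathfrak K}
\newcommand{\wt}{\widetilde}
\newcommand{\rel}{{\rm rel}}

\title[Stable K3 pairs of degree 2]{Stable K3 pairs of degree 2\\ via the ramification curve}
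\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alexeev, Engel and Thompson: the normalization of the stable pair compactification of the moduli of degree 2 K3 surfaces is semitoric for a coarsening of the Coxeter fan, and its boundary surfaces can be read off from the Coxeter diagram. The proof compares a stable pair with the Deligne--Mumford limit of its ramification curve. It needs no integral-affine structures, mirror symmetry, or deformation theory of Kulikov surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polarized K3 surface $X$ of degree 2 carries an involution $\iota$, whose ramification curve $R$ is, for general $X$, a smooth plane sextic. The moduli space $F_2$ therefore has two kinds of compactifications. As an arithmetic quotient $\Gamma\backslash\bD$, it has the Baily--Borel compactification $\Fbb$, the toroidal ones \cite{AMRT}, and the semitoric ones \cite{Lo03}. As a moduli space of pairs $(X,\epsilon R)$, it has the KSBA compactification $\Fslc$.

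The two kinds were matched in \cite{AET}. The mirrors of the roots of $N=H\oplus E_8^2\oplus A_1$ define the Coxeter fan, and hence a toroidal compactification $\Ftor$. A chamber $\fK$ of this fan has simple roots $r_0,\dots,r_{23}$, and its faces $\sigma_G$ are indexed by subdiagrams $G$ of the Coxeter diagram. Let $W_{\rm irr}$ be the subgroup of the Weyl group $W(N)$ generated by the reflections in $r_{18},\dots,r_{23}$.

\begin{theorem}[Alexeev--Engel--Thompson]\label{thm:main}\leavevmode
\begin{enumerate}
\item The identity of $F_2$ extends to a morphism $\varphi\colon\Ftor\to\Fslc$. Thus the family of stable pairs extends over $\Ftor$, given a suitable stack structure.
\item The cones $g(W_{\rm irr}\fK)$, $g\in W(N)$, are the maximal cones of a semifan refined by the Coxeter fan. The induced map $\Fsemi\to\Fslc$ is a morphism, and is the normalization.
\item The stable surfaces over the stratum of $\sigma_G$ are exactly the surfaces of type $G$ of Definition~\ref{def:type}.
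\end{enumerate}
\end{theorem}

The original proof attaches to each monodromy vector an integral-affine sphere, obtained from a mirror K3 surface, and then a Kulikov surface with involution. It computes the monodromy by symplectic geometry, and shows that the smoothings of these Kulikov surfaces exhaust all degenerations. Later, the theory of recognizable divisors \cite{AE23, AEH} gave the existence of a semifan in much greater generality, by means of 19-dimensional families of Kulikov models. That theory does not identify the semifan or the surfaces. For K3 surfaces with involution this is done in \cite{AE22}, again with integral-affine spheres.

Our proof has three steps.

First, the interior of a Weyl chamber meets no mirror. So $R$ is smooth over the torus near the corresponding fixed point, and families of smooth curves extend over toroidal boundaries. The ampleness of the CM line bundle transfers this extension property from the curve $R$ to the pair $(X,\epsilon R)$. This gives (1) with no knowledge of the limit surfaces.

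Second, the degeneration of a sextic to a double cubic shows that $e^{r_0},\dots,e^{r_{17}}$, or their square roots, smooth the nodes of $R$, and that the other six roots smooth nothing. This gives (2). It is the only degeneration whose periods we compute.

Third, the nodes of $R$ determine the degrees of the components of $X$. A count of moduli then selects their shapes from the list in \cite{AT}, which gives (3).

Besides the existence of the compactifications and classical Hodge theory, the inputs are an extension theorem for curves \cite{dJO, Mo}, the positivity theorem of \cite{PX}, and the classification of surfaces with involution in \cite{AT}, in whose terms \cite{AET} also states its answer. No step relies on \cite{AET, AE23, AEH, AE22}. We do not recover the description of Kulikov models by integral-affine spheres, which is not part of Theorem~\ref{thm:main}.

Several ideas are borrowed. Hassett \cite{Ha} compared stable pairs with stable curves for plane quartics. Blowing up a root arrangement to obtain stable reduction of $ADE$ curves is due to Casalaina-Martin and Laza \cite{CML}. The periods of the double cubic are Friedman's \cite{Fr}. Theorem~\ref{thm:semi} is an explicit case of the principle of \cite{AE23} that a normal compactification between a toroidal one and the Baily--Borel one is semitoric. The affineness of Type III strata is also exploited in \cite{AET, AE23}.

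Section~\ref{sec:comp} recalls the compactifications. Sections~\ref{sec:curve}, \ref{sec:semi} and \ref{sec:surf} carry out the three steps, and Section~\ref{sec:proof} concludes. The ground field is $\bC$.

\section{Compactifications of $F_2$}\label{sec:comp}

\subsection{The Coxeter fan}
See \cite[\S6.2]{Sc} for the following. The primitive cohomology lattice is $\Lambda=H\oplus N$. The space $\Fbb$ has one 0-cusp, given by an isotropic vector $\delta$ with $\delta^\perp/\delta=N$. It has four 1-cusps, each with the 0-cusp in its closure.

A \emph{root} is a vector of square $-2$. The mirrors of the roots of $N$ cut the rational closure of the positive cone into the Coxeter fan. The simple roots $r_0,\dots,r_{17}$ form a \emph{cycle}. The \emph{legs} $r_{18},r_{19},r_{20}$ are joined by simple edges to $r_0,r_6,r_{12}$. Each of $r_{21},r_{22},r_{23}$ has product $0$ or at least $2$ with every other simple root. The symmetry group of the diagram is $S_3$.

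The nonzero faces of $\fK$ are $\sigma_G=\fK\cap\{r_i: i\in G\}^\perp$, where $G$ is elliptic (Type III) or maximal parabolic (Type II). Up to $S_3$, the latter are the cycle $\wt A_{17}$ and
\begin{equation}\label{eq:parabolic}
\wt D_{10}\wt E_7,\qquad \wt E_8^2\wt A_1,\qquad \wt D_{16}\wt A_1,
\end{equation}
which contain all vertices of the cycle except $\{8,16\}$, $\{3,12\}$, $\{2,4\}$ respectively. These four diagrams correspond to the four 1-cusps $J$, and name the root systems of $J^\perp/J$. Let $G^\rel$ be the union of the connected components of $G$ which meet the cycle.

\subsection{Toroidal charts}
Normalizing the period $\Omega$ by $\Omega\cdot\delta=1$ identifies $\bD$ with the set of $z\in N_\bC$ such that $y=\operatorname{Im}z$ lies in the positive cone. For $\xi\in\delta^\perp$ put
\[
\ell_\xi=\frac{\Omega\cdot\xi}{\Omega\cdot\delta},\qquad e^\xi=\exp(2\pi i\,\ell_\xi).
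\]
Then $e^\xi$ is a character of $N\otimes\bC^*$. An open subset of the toric variety of the Coxeter fan, containing all Type III orbits, maps onto $\Ftor$. Let $O_G$ be the part of the orbit of $\sigma_G$ in this open set, and let $o=O_\emptyset$ be the fixed point of $\fK$. For elliptic $G$, the orbit $O_G$ is a torus of dimension $|G|$, and its closure $\overline O_G$ is a complete toric variety for the Weyl fan of $G$.

At a point of the orbit of a cone $\sigma$, the local monodromy group is $N\cap\bR\sigma$. A vector $\lambda$ acts with logarithm $\xi\mapsto(\xi\cdot\delta)\lambda-(\xi\cdot\lambda)\delta$, so the invariant lattice is
\[
\Lambda^\sigma=\{\xi\in\delta^\perp:\ \xi\cdot\sigma=0\}.
\]

The K3 pairs with Du Val singularities form a $\Gamma$-equivariant family over $\bD$. Let $\cH\subset\bD$ be the union of the hyperplanes orthogonal to the roots of $\Lambda$. Outside $\cH$, the surface $X$ is a smooth double plane and $R$ is a smooth curve of genus 10. The next lemma is the reason for the Coxeter fan.

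\begin{lemma}\label{lem:chart}
A point $p$ in the orbit of $\sigma\neq0$ has a neighborhood $V=V_1\times V_2$, with $V_1$ a neighborhood of the fixed point in the toric variety of $\sigma$ and $V_2$ a ball in the orbit. The $\ell_\xi$ with $\xi\in\Lambda^\sigma$ are affine-linear functions on $V_2$. The closure of $\cH$ in $V$ is a finite union of hyperplanes $\ell_r=0$, for roots $r\in\Lambda^\sigma$.
\end{lemma}

\begin{proof}
We need only show that a root $r$ whose hyperplane comes close to $p$ lies in $\Lambda^\sigma$. If $b=r\cdot\delta\ne0$, the equation $\Omega\cdot r=0$ reads $(z-v)^2=-2/b^2$ for some $v\in N_\bQ$, which forces $y^2\le2$. But $y^2$ is large near $p$, so $r\cdot\delta=0$. In Type II the same applies to a second basis vector of $J$, and we are done. In Type III we have $r\cdot y=0$, and $y$ lies in the open star of $\sigma$. A mirror which meets this star contains $\sigma$.
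\end{proof}

\subsection{Semitoric compactifications}\label{sec:semitoric}
Consider an $O^+(N)$-invariant decomposition into convex cones which coarsens the Coxeter fan. For an isotropic plane $J=\langle\delta,n\rangle$, the spans of the Type III cones containing $n$ cut out a subspace of $J^\perp/J\otimes\bR$. The decomposition is a \emph{semifan} if this subspace does not depend on the choice of $\delta\in J$.

Looijenga \cite{Lo03} attaches to a semifan a normal compactification, with morphisms $\Ftor\to\Fsemi\to\Fbb$. Up to finite maps, the first morphism is described as follows. On each complete toric variety $\overline O_G$ it is the toric contraction given by the coarsening. A Type II stratum is a finite quotient of an abelian scheme over a modular curve, and there it is the quotient by the abelian subscheme attached to the above subspace.

\subsection{Stable pairs}
The projective variety $\Fslc$ is the coarse space of a proper Deligne--Mumford stack, see \cite[Thm.~2.11]{La} and \cite{KX, Ko}. In each of its pairs, $X$ is slc with $\omega_X\simeq\cO_X$, and $R$ is an ample Cartier divisor containing no log canonical center. By uniqueness of stable limits, $\iota$ extends to every pair. It fixes $R$ and negates the 2-form.

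A \emph{component} $(X_k,D_k,R_k)$ of $X$ will mean a connected component of the normalization, with its conductor and the pullback of $R$. We use three general facts.

\begin{enumerate}
\item[(S1)] If $\Omega$ generates the Hodge bundle $f_*\omega$ of a one-parameter stable degeneration, then $\int_\delta\Omega$ has a finite nonzero limit. So over a normal base mapping to $\Ftor$, with smooth general fiber, $\int_\delta\Omega$ is a unit, and $f_*\omega$ is the pullback of an ample $\bQ$-line bundle on $\Fbb$.
\item[(S2)] On the minimal resolution $\wt X_k$ of a component, the polar divisor $\wt D_k$ of the 2-form is a cycle of rational curves for a Type III degeneration. It is one or two smooth elliptic curves for a Type II degeneration.
\item[(S3)] A family of stable pairs over a smooth complete curve $C$ with nonconstant moduli has $(K_{\cX/C}+\epsilon\cR)^3>0$ \cite[Thm.~1.2]{PX}.
\end{enumerate}
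The first two hold because, after base change, a stable model is crepant birational to a $K$-trivial semistable model. For such a model, (S1) follows from the nilpotent orbit theorem and (S2) is Kulikov's classification; see \cite{Fr}.

\section{The ramification curve}\label{sec:curve}

\subsection{Singularities}

\begin{lemma}\label{lem:local}
Near a point $x\in R$, either $X$ and $R$ are both smooth, or $R=\{w=0\}$ in one of the surfaces
\[
\{w^2=f(u,v)\}\ \text{ with $f$ a simple singularity},\qquad \{uv=0\}\subset\bC^3.
\]
Thus $R$ is reduced, it contains every fixed curve of $\iota$, and $\omega_R=\cO_R(R)$ is ample.
\end{lemma}

\begin{proof}
Since $x$ is not a log canonical center, it is a smooth, Du Val, normal crossing or pinch point of $X$ \cite[Thm.~4.21]{KSB}. At a smooth point of the normalization lying on $R_k$, the involution is a reflection in $R_k$. So $R_k$ is smooth there, and is transversal to the invariant curve $D_k$. This settles the smooth and normal crossing points. It excludes pinch points, where a function on $X$ vanishes on $D_k$ to even order.

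At a Du Val point, let $w$ be an anti-invariant equation of $R$ and let $Y=X/\iota$. Then $\cO_X=\cO_Y\oplus w\cO_Y$, and $w\Omega$ generates $\omega_Y$. So $Y$ is smooth or Du Val. As $Y$ is a limit of planes, it has no vanishing cycle of square $-2$, so it is smooth. Finally, any fixed curve meets the ample divisor $R$, and near $R$ the fixed locus is $R$.
\end{proof}

\begin{lemma}\label{lem:duval}
Let $(Z,z)\to(V,p)$ be a map from a normal germ to a chart as in Lemma~\ref{lem:chart}. Suppose that the general point of $Z$ gives a smooth K3 surface, and that this family extends to a family of stable pairs over $Z$. Let $x$ be a Du Val singular point of $X_z$. Then:
\begin{enumerate}
\item $p$ lies in the closure of $\cH$;
\item the deformation of the germ $(X_z,x)$ is trivial along the reduced fiber of $Z\to V$, compatibly with $\iota$ if $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
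The vanishing cycles of $x$ form a finite set of roots $r$. They lie in $\Lambda$ because $R$ is Cartier. A general arc through $z$ has unipotent monodromy, given by a vector $\lambda$ in the relative interior of $\sigma$. It permutes the vanishing cycles, so it fixes them. Hence $r\cdot\delta=r\cdot\lambda=0$. The mirror of $r$ is a union of cones, so $r\in\Lambda^\sigma$, and $\ell_r$ is a holomorphic function on $V$.

Near $x$, the family is pulled back from the weighted homogeneous miniversal deformation by a map $t\colon Z\to\bC^\mu$. If $x\in R$, we take this to be the deformation of $f(u,v)$. Scale the weights so that the residue 2-form $\Omega_0$ has weight 1, and put $\|t\|=\max|t_j|^{1/\operatorname{wt}(t_j)}$. The periods of $\Omega_0$ identify $\bC^\mu$ with the Cartan algebra modulo the Weyl group \cite{Lo75}. So $\max_r|\int_r\Omega_0|$ is comparable to $\|t\|$.

Over the compact set $\|t\|=1$, simultaneous resolution gives representatives of the vanishing cycles which lie in a fixed compact set and have bounded $|\Omega_0|$-volume. Rescaling them, we get representatives which shrink to $x$ and have volume $O(\|t\|)$. A generator $\Omega$ of the Hodge bundle is a unit times $\Omega_0$ near $x$, so $\max_r|\int_r\Omega|$ is also comparable to $\|t\|$. By (S1) and continuity,
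\[
\max_r|\ell_r|\asymp\|t\|\quad\text{near }z.
\]
Thus all $\ell_r$ vanish at $p$, and $t$ vanishes on the fiber over $p$.
\end{proof}

\subsection{Extension over the boundary}
Let $W^\circ\subset W$ be a toroidal embedding. By \cite{Mo}, which generalizes \cite{dJO}, a family of smooth curves of genus $g\ge2$ over $W^\circ$ extends to a family of stable curves over $W$ if it does so at the generic points of the boundary. This hypothesis holds on the finite cover given by a level 3 structure, and that cover is again toroidal. So the classifying map always extends to a morphism $W\to\overline M_g$.

\begin{theorem}\label{thm:ext}
The rational map $\varphi\colon\Ftor\dashrightarrow\Fslc$ is a morphism.
\end{theorem}

\begin{proof}
Let $T\to\Ftor$ be the finite cover given by a neat normal subgroup of finite index in $\Gamma$. At its boundary, $T$ is locally $V_1\times V_2$. Blow up the strata of the closure of $\cH$ in order of increasing dimension. The result $W\to T$ is locally $V_1\times\wt V_2$, where the arrangement has normal crossings in $\wt V_2$. So $W$ is toroidal and $R$ is smooth over its interior. We get a morphism $W\to\overline M_{10}$.

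It suffices to show that $W\dashrightarrow\Fslc$ is a morphism. Indeed, for $a$ in the open stratum of $V_1$, its restriction to $\{a\}\times\wt V_2$ factors through $V_2$, because $F_2\subset\Fslc$. By continuity this holds for all $a$. So the morphism descends to $T$, and then to $\Ftor$.

Choose a normal projective variety $Z$, generically finite over $W$, over which the family of stable pairs extends. Let $C\to Z$ be a smooth complete curve lying over a single point $w\in W$, above the boundary of $T$. By Zariski's main theorem, it is enough to show that $(\cX,\cR)\to C$ has constant moduli. By (S1), $K_{\cX/C}$ is numerically trivial. By (S3) and adjunction, it is therefore enough to show that
\[
\cR^3=\omega_{\cR/C}^2\le0.
\]
We may replace $C$ by finite covers. Let $\Sigma$ be a component of the normalization of the surface $\cR$, and let $A$ be the pullback of $\omega_{\cR/C}$ to $\Sigma$. We prove that $A^2\le0$.

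The non-nodal singular points of the fibers of $\cR$ form a closed set. By Lemmas~\ref{lem:local} and \ref{lem:duval}, the family is locally trivial along it. So we may assume that this set is a union of sections, and that each branch of $R$ along them gives a section of the normalization.

\emph{Case 1: $\Sigma$ contains such a branch section $s$, over a section $x$.} Consider the group of automorphisms of the germ $(X,\iota,x)$ which preserve the branches of $R$. The weighted scaling is a maximal torus of it, since the node is the only reduced plane curve singularity preserved by a two-dimensional torus. So a character of this group is determined up to torsion by its weight.

The line bundles $\omega_{\cX/C}|_x$, $\omega_{\cR/C}|_x$ and the normal bundle of $s$ are associated with such characters. The first has nonzero weight and degree zero. Hence all three have degree zero, that is, $A\cdot s=s^2=0$. The Hodge index theorem gives $A^2\le0$.

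\emph{Case 2: the fibers of $\cR$ have only nodes along the image of $\Sigma$.} Mark on $\Sigma$ the preimages of the nodes of the general fiber. This is a family of stable pointed curves with log canonical bundle $A$.

For $c\in C$, the stable reduction of a general arc through $c$ in $Z$ is the fixed curve given by $w$ in $\overline M_{10}$. It is obtained from $R_c$ by replacing the non-nodal singularities with nodal curves, and then contracting unstable components. No node is lost in this contraction by lying on a tail of arithmetic genus zero, because $\omega_{R_c}$ is ample. So the general pointed curve $\Sigma_c$ is one of the finitely many pointed components of that fixed curve. The family is isotrivial, and $A^2=0$.
\end{proof}

\begin{corollary}\label{cor:family}
For sufficiently divisible $m$, the family of stable pairs extends over the toric charts formed with the lattice $mN$.
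\end{corollary}

\begin{proof}
Locally the moduli stack is $[S/A]$ with $A$ finite. Over the interior of $V$, the family gives an $A$-torsor with an equivariant map to $S$. The fundamental group of the interior is $N\cap\bR\sigma$, so the torsor is trivial on the cover if $|A|$ divides $m$. The resulting map to $S$ extends by normality, since the map to $S/A$ does. These extensions glue because the stack is separated.
\end{proof}

From now on we work on these covers, with the same notation for the orbits. We write $(X_p,R_p)$ for the pair over a point $p$.

\section{The double cubic and the semifan}\label{sec:semi}

\subsection{The $\wt A_{17}$ stratum}
Let $g$ be a ternary cubic form defining a smooth curve $E$. Let $h$ be a sextic form which is nonzero on $E$. Consider the pair
\begin{equation}\label{eq:A17}
X=\{g=0,\ uv=h\}\subset\bP(1,1,1,3,3),\qquad R=\{u=v\}.
\end{equation}
It has two simple elliptic singularities, which are not on $R$, and otherwise only singularities of type $A$. So it is stable. The curve $R$ is a double cover of $E$ branched at the 18 zeros $p_i$ of $h$.

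\begin{lemma}\label{lem:A17}
The pairs over $O_{\wt A_{17}}$ are exactly the pairs \eqref{eq:A17}. At a general point, put $q_i=e^{r_i}$ for $i\in\bZ/18$ and $q=\prod q_i$. Then $E=\bC^*/q^\bZ$, and $p_i/p_{i-1}=q_i$ for a suitable numbering.
\end{lemma}

\begin{proof}
Take the K3 surfaces $\{g=u+v,\ uv=th\}$. Putting $t=s^2$ and rescaling $u,v$ gives $\{g=s(u+v),\ uv=h\}$. So the stable limit is \eqref{eq:A17}.

In the first model, the central fiber is two planes glued along $E$. For general $h$, the total space has 18 nodes, at the points $p_i$. A small resolution has central fiber $\bP^2\cup_E\operatorname{Bl}_{18}\bP^2$, with exceptional curves $e_i$. By \cite[\S3]{Fr}, the limit period consists of $E$ and the homomorphism $J^\perp/J\to\operatorname{Pic}^0E$ given by restricting line bundles. It sends the roots $e_i-e_j$ to $p_i-p_j$.

These roots form an $A_{17}$, which identifies the cusp. Since $E$ and the $p_i$ are arbitrary, the limit points are dense in the stratum. In the toric chart, the same period is the curve $\bC^*/q^\bZ$ with the homomorphism $r_i\mapsto q_i$. The isometries of $A_{17}$ are permutations up to sign, so the second claim follows.

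Finally, along an arc in the stratum $E$ has a smooth limit, and the divisor of $h$ has a limit in $\bP^{17}$. So every pair over the stratum is of the form \eqref{eq:A17}.
\end{proof}

\subsection{The maximal degeneration}

\begin{proposition}\label{prop:o}\leavevmode
\begin{enumerate}
\item The curve $R_o$ is a cycle of 18 smooth rational curves, in which neighbors meet alternately in one node and in two nodes.
\item The 18 junctions can be numbered cyclically so that, near $o$ and up to a unit, a node at junction $i$ has smoothing parameter $e^{r_i/2}$ if it is single, and $e^{r_i}$ if it is one of a pair.
\item If $p$ is a Type III point near $o$ at which all nodes persist, then $X_p$ is a cycle of 18 planes, glued alternately along lines and conics. There are only finitely many such pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chart}, the closure of $\cH$ misses a neighborhood of $o$. By Lemmas~\ref{lem:duval} and \ref{lem:local}, the surfaces over this neighborhood have no Du Val singularities. So the curves $R_p$ are stable, and all their nodes lie on double curves. The smoothing parameter of a node of $R_o$ has no zeros on the torus, so it is a character times a unit.

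Approach $o$ along a general arc in $O_{\wt A_{17}}$, on which $q_i$ vanishes to order $a_i>0$. The curves $R$ are smooth along the punctured arc. So the characters in question are rational combinations of $r_0,\dots,r_{17}$.

The pointed Tate curve $(E,p_i)$ tends to an 18-gon with one marked point on each side and with nodes of thickness $a_i$. In the limiting admissible double cover, each side is branched at its marked point, and hence at exactly one of its two nodes. This gives (1). Over the $i$-th node lie either two nodes of thickness $a_i$, or one of thickness $a_i/2$. Taking $(a_i)$ general gives (2).

In (3), each $R_k$ is an ample smooth rational curve in the smooth locus of $X_k$, with $R_k^2=\deg\omega_R|_{R_k}=1$. So $X_k=\bP^2$ and $R_k=\{w=0\}$ is a line. The conductor is an invariant cubic $w^2l(u,v)=c(u,v)$ transversal to $R_k$. It is nodal by (S2), which forces $l$ to divide $c$. So it is a line and a conic. This configuration is rigid. Each double curve has at least three special points, so there are finitely many gluings.
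\end{proof}

\subsection{The semifan}

\begin{theorem}\label{thm:semi}
The cones $g(W_{\rm irr}\fK)$ are the maximal cones of a semifan, and $\varphi$ identifies $\Fsemi$ with the normalization of $\Fslc$.
\end{theorem}

\begin{proof}
Consider the complete toric curve $\overline O_{\{i\}}$ of the wall $r_i^\perp$. By Proposition~\ref{prop:o}, if $i\le17$ then a node of $R$ is smoothed along it, so $\varphi$ does not contract it. If $i\ge18$ then all nodes persist, so $\varphi$ contracts it.

Pull back an ample line bundle from $\Fslc$, and take its degrees on the toric curves of all walls. Around a Type III cone of codimension two, these are the degrees of a line bundle on a complete toric surface, hence the bends of a piecewise linear function. The positive cone is simply connected, so they are the bends of a single convex piecewise linear function. It is linear exactly across the translates of the walls $r_{18}^\perp,\dots,r_{23}^\perp$ of $\fK$. So its domains of linearity are the cones $g(W_{\rm irr}\fK)$, and these give an invariant convex decomposition.

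At a 1-cusp, the subspace of Section~\ref{sec:semitoric} is spanned by the components of the parabolic diagram which miss the cycle. It is the $A_1$ summand for $\wt E_8^2\wt A_1$, and zero otherwise. This depends only on $J$, so we have a semifan.

Both $\Fsemi$ and the normalization of $\Fslc$ are normal birational images of $\Ftor$. By (S1), both lie over $\Fbb$. It remains to show that the two morphisms contract the same curves.

Over the 0-cusp this holds for toric curves, by construction. It then holds for all curves, since a curve in $\overline O_G$ is equivalent to an effective sum of toric curves. By semicontinuity of fiber dimension, applied to the image of $\Ftor$ in the product, it holds over a neighborhood of the 0-cusp. This neighborhood meets every 1-cusp.

Over a point of a 1-cusp, each morphism contracts the cosets of an abelian subvariety. This subvariety is locally constant along the 1-cusp: for $\varphi$, it is the kernel of the Chern class of the pulled back ample bundle. So the two subvarieties agree along the whole 1-cusp.
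\end{proof}

\begin{corollary}\label{cor:rel}
For elliptic $G$ one has $\varphi(O_G)=\varphi(O_{G^\rel})$, and $\varphi$ has finite fibers on $O_{G^\rel}$. The images of the three strata \eqref{eq:parabolic} have dimensions $18$, $17$, $18$.
\end{corollary}

\begin{proof}
Up to a finite map, $\varphi$ sends $\overline O_G$ onto the toric variety of a polytope. Its edges are parallel to the translates of the $r_i$, for $i\in G$ and $i\le17$, under the Weyl group of $G$. These vectors span the same space as $G^\rel$. So $O_G$ and $O_{G^\rel}$ both map onto the open torus, which has dimension $|G^\rel|$. The Type II statement follows from the subspaces found above.
\end{proof}

\section{The stable surfaces}\label{sec:surf}

\subsection{$ADE$ surfaces}\label{sec:ade}
By Lemma~\ref{lem:local}, a component $(X,D,R)$ of one of our surfaces is an \emph{involution pair} in the sense of \cite{AT}: one has $K_X+D\sim0$, the ramification divisor $R$ is ample and Cartier, and $(X,D+\epsilon R)$ is log canonical. Write $(Y,C,B)$ for its quotient by $\iota$.

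The non-klt involution pairs are classified in \cite[Thm.~A]{AT} into pure and primed \emph{shapes}. \emph{Priming} blows up a point of $R\cap D$ and then contracts the curves of $R$-degree zero. We recall the two parts of the list that we need.

\smallskip
\emph{Type III, where $D$ has two components, called sides.} Given integers $a<b$ and a set $L$ of even integers strictly between them, define $v_a=(a,-2)$, $v_{a+1}=(a+1,-2)$, and
\[
v_{i-1}+v_{i+1}=\begin{cases}2v_i&i\notin L,\\ \tfrac32v_i&i\in L,\end{cases}
\qquad P(a,b,L)=\operatorname{conv}(0,v_a,\dots,v_b).
\]
The \emph{pairs of the polygon} $P$ are those for which $Y$ is its toric surface, $C$ is given by the two edges through $0$, and $B$ lies in its linear system. The two sides meet in two points exchanged by $\iota$, called the \emph{poles}. The side at $a$ meets $R$ twice if $a$ is even and once if $a$ is odd, and is called \emph{long} or \emph{short} accordingly. The same holds for $b$.

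The pure shapes are the pairs of the following polygons:
\begin{itemize}
\item $A_n$: $L=\emptyset$ and $b-a=n+1$;
\item $D_n$, $n\ge4$: $L=\{e\}$ and $\{e-a,b-e\}=\{2,n-2\}$;
\item $E_n$, $n=6,7,8$: $L=\{e\}$ and $\{e-a,b-e\}=\{3,n-3\}$.
\end{itemize}
The other shapes with two sides arise by priming once on one or both long sides. We omit the priming of $A_1$, which gives $A_0$ again. We record a priming at $a$ by adding $a+2$ to $L$, now a multiset, and replacing $a$ by $a+1$. A priming at $b$ is recorded symmetrically. For every shape,
\begin{equation}\label{eq:rank}
R^2=b-a,\qquad n=b-a-1+|L|,
\end{equation}
where the \emph{rank} $n$ is the index of the underlying pure shape.

By \cite[Thm.~B]{AT}, the moduli space of pairs of a given shape is a quotient of $\bC^n$ by a finite group. For $A$ shapes, and for $D$ shapes on the side far from $e$, priming cuts a corner off the polygon, so these primed pairs are again the pairs of $P(a,b,L)$ \cite[\S3]{AT}.

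Suppose that $X\setminus D$ is smooth. Then $\chi(Y\setminus C)=|L|$. Indeed, for a pure shape this counts torus fixed points, and each priming adds an affine line. (By the Hodge index theorem, a curve contracted outside the boundary would be a $(-2)$-curve, and would give a singular point.) Adjunction gives $\chi(B\setminus C)=-R^2$. So the $\iota$-anti-invariant homology of $X\setminus D$ has Euler characteristic $|L|+R^2=n+1$, and
\begin{equation}\label{eq:b2}
\dim H_2(X\setminus D,\bQ)^-\ge n+1.
\end{equation}

\smallskip
\emph{Type II, with $D\neq0$.} Here $D$ is a single smooth elliptic curve in the smooth locus. The pure shapes are as follows.
\[
\begin{array}{c|l|c}
\text{shape}&(Y,B)&(R^2,\ R\cdot D,\ D^2)\\ \hline
\wt D_{2n},\ n\ge2&\text{polygon }(0,2),(0,0),(2n-4,0),(4,2)\text{ if }n\ge3&(2n,4,8-2n)\\
\wt E_7&\text{polygon }(0,4),(0,0),(4,0)&(8,4,2)\\
\wt E_8&\text{polygon }(0,3),(0,0),(6,0)&(9,3,1)\\
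\wt A_1^*&\bP^2\text{ with a conic, or its limit on }\bP(1,1,4)&(2,4,8)\\
\wt A_0&\bP(1,1,2)\text{ with a conic}&(1,3,9)
\end{array}
\]
For the polygons, $C$ is the edge through $(2,2)$. For $\wt A_1^*$ it is a smooth conic. Each priming lowers $R^2$ and $R\cdot D$ by one. The once primed shape $\wt D_{10}'$ has invariants $(9,3,-3)$.

\begin{definition}\label{def:type}
Let $G$ be elliptic. For each two consecutive vertices $a<b$ of the cycle outside $G$ (with $b=a+18$ if there is only one), let $L$ be the set of vertices between them which carry a leg of $G$. Take an involution pair of the polygon $P(a,b,L)$, and call one of its poles north. A \emph{surface of type $G$} is the seminormal surface obtained by gluing these pairs cyclically, side to side, matching the points of $R$, the north poles and the south poles.

A surface of type $\wt A_{17}$ is a pair \eqref{eq:A17}. A surface of one of the types \eqref{eq:parabolic} is a union $\wt D_{10}\cup\wt E_7$, $\wt E_8\cup\wt E_8$ or $\wt D_{16}\cup\wt A_1^*$, glued along $D$ compatibly with $\iota$ and $R$.
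\end{definition}

In Type III, the components thus correspond to the connected components of $G^\rel$, together with a plane for each edge of the cycle disjoint from $G$.

\subsection{Type III strata}

\begin{lemma}\label{lem:general}
Let $G\ne\wt A_{17}$ and let $p\in O_G$ be general. Then $X_p$ has no Du Val singularities. It has one component for each two consecutive vertices $a<b$ of the cycle outside $G$. This component has $R_k^2=b-a$, and $R_k\cap D_k$ consists of the nodes at the junctions $a$ and $b$. If $G$ is elliptic, then $D_k$ has two sides, one for each junction.
\end{lemma}

\begin{proof}
We may take $p$ near $o$, where there are no Du Val singularities. By Proposition~\ref{prop:o}, the nodes at junction $i$ persist exactly when $i\notin G$. Each $R_k$ is smooth, and it is connected because it is ample. So the components of $X_p$ correspond to those of $R_p$, with the stated degrees.

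As $p\to o$, the component tends to a chain of planes, and $D_k$ tends to the 2-gon formed by the outer double curves of the chain. The involution exchanges the two nodes of this 2-gon, so either both are smoothed or neither is. In Type III, (S2) excludes the first case.
\end{proof}

Let the \emph{rank} of such a Type III surface be the sum of the ranks of its components. For elliptic $G$ and $p\in O_G$, let $\rho(p)$ be the norm of the functional $\xi\mapsto\log|e^\xi(p)|$ on the definite space $\sigma_G^\perp\subset N_\bR$. It is a proper function on $O_G$.

\begin{lemma}\label{lem:rank}
Let $G$ be elliptic and let $p\in O_G$ be general. Then $X_p$ has rank at most $|G|$. If equality holds, then $\rho(p)$ depends only on the components of $X_p$.
\end{lemma}

\begin{proof}
Put $\Lambda_k=H_2(X_k\setminus D_k,\bQ)^-$. The kernel of $\Lambda_k\to H_2(\wt X_k,\bQ)$ is spanned by the torus $\gamma_k$ around a node of $\wt D_k$. The image is orthogonal to $R_k$, hence negative definite.

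Cycles in $X_k\setminus D_k$ lie in the smooth locus of $X_p$, so they extend to all nearby fibers. This gives maps $\Lambda_k\to\Lambda^{\sigma_G}\otimes\bQ$ which preserve intersection numbers and periods, and which have mutually orthogonal images. The $\gamma_k$ are isotropic and have the same nonzero period up to sign, since residues match along double curves. So they map to $\pm c\delta$, for a constant $c\ne0$. We obtain an isometric embedding
\[
\bigoplus_k\Lambda_k/\bQ\gamma_k\hookrightarrow\sigma_G^\perp.
\]
Now \eqref{eq:b2} gives the inequality. In the case of equality, the image spans $\sigma_G^\perp$. Then $\rho(p)$ is computed from the numbers $\ell_\xi(p)=\pm c\int_\xi\Omega\big/\int_{\gamma_k}\Omega$, $\xi\in\Lambda_k$, which depend only on $X_k$.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $G$ be elliptic. The shapes of the components of $X_p$, and their cyclic arrangement, are the same for all $p\in O_G$. The rank of $X_p$ is $|G^\rel|$, and every collection of pairs of these shapes occurs.
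\end{proposition}

\begin{proof}
By Corollary~\ref{cor:rel} we may assume $G=G^\rel$. Let $n$ be the rank of the general $X_p$, and let $M$ be the moduli space of unordered collections of pairs of its shapes. It is a finite quotient of $\bC^n$. Let $O'\subset\overline O_G\times M$ be the closure of the graph of the rational map which sends $p$ to the components of $X_p$. Let $\mu\colon O'\to M$ be the projection; it is proper.

Normalizing a one-parameter stable family gives a stable family. So by uniqueness of stable limits, if $(p,m)\in O'$ then the components of $X_p$ are given by $m$, arranged as in the general case. Thus $O'\to\overline O_G$ is injective and birational, hence an open immersion. We must show that $O'=O_G$.

Given components admit only finitely many gluings. So $\mu$ has finite fibers on $O'\cap O_G$, by Corollary~\ref{cor:rel}. Hence $n\ge|G|$, and $n=|G|$ by Lemma~\ref{lem:rank}. By the same lemma, the rank is less than $|G|$ at the general point of each boundary divisor of $\overline O_G$. So the open set $O'$ is contained in $O_G$, and $\mu$ is finite and surjective.

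In particular $O'$ is affine, so $O_G\setminus O'$ is the zero set of a Laurent polynomial $u$. The norm of $u$ under $\mu$ is a unit on $M$, hence a nonzero constant. Suppose that general points $p_j$ converge to a zero of $u$ in $O_G$. By Lemma~\ref{lem:rank}, $\rho$ is constant on each fiber $\mu^{-1}\mu(p_j)$. So these fibers stay in a compact subset of $O_G$, on which $u$ is bounded. Then the norm of $u$ at $\mu(p_j)$ tends to zero, a contradiction.
\end{proof}

A one-parameter subgroup in the interior of $\fK$ moves every point of every Type III orbit $O_G$ towards $o$. So the labeling of double curves by the vertices of the cycle outside $G$ extends over $O_G$, compatibly with specialization to $O_{G'}$ for $G'\subset G$.

\begin{proposition}\label{prop:III}
For elliptic $G$ and every $p\in O_G$, the surface $X_p$ has type $G$.
\end{proposition}

\begin{proof}
First take $G=\{0,18\}$. The rank is 2, and all components but one have degree 1. By \eqref{eq:rank}, the remaining one has degree 2 and $|L|=1$, so its sides are short. Thus the double curves with odd labels are short, and those with even labels are long. Consequently, for any $G$, the component between $a$ and $b$ has data $(a,b,L_k)$ for some multiset $L_k$.

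Assume $G=G^\rel$, and let $L$ be the union of the $L_k$. By \eqref{eq:rank} and Proposition~\ref{prop:constant}, $|L|$ is the number of legs in $G$. We locate the elements of $L$ by a degeneration.

For each component, cut the polygon of the underlying pure shape along the segments $[0,v_i]$ with $a<i<b$ and $i\notin L$. Choose a convex integral piecewise linear function $\psi$ which bends exactly along the cuts. For general $c_m$, the branch curves $\sum t^{\psi(m)}c_mx^m=0$ degenerate as $t\to0$ to general branch curves on the chain of toric surfaces of the pieces. Perform the primings in this family, on the outer sides. The stable limit has one component of degree 2 and rank $1+m_e$ for each $e\in L$ of multiplicity $m_e$. Its other components have degree 1.

Since $\mu$ is finite and surjective, these degenerations lift simultaneously to an arc in $O_G$, after a base change. Moving the arc by the Weyl group of $G$, we may assume that it tends to a point of $O_{G'}$ with $G'\subset G$. The degrees show that $G'$ meets the cycle exactly in the set underlying $L$. Comparing ranks by Proposition~\ref{prop:constant}, we find that $\sum m_e$ is the number of legs of $G'$ attached to this set.

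Hence every $m_e$ is 1, and every $e\in L$ carries a leg of $G$. By the count above, these are all the legs of $G$. Legs are at least six steps apart, so the only primed shapes which occur are the toric ones of Section~\ref{sec:ade}. The components are therefore those of Definition~\ref{def:type}. Finally, the sign of the residue of a generator of $\omega_{X_p}$ singles out a north pole consistently around the cycle.
\end{proof}

\subsection{Type II strata}

\begin{proposition}\label{prop:II}
For maximal parabolic $G$ and every $p\in O_G$, the surface $X_p$ has type $G$.
\end{proposition}

\begin{proof}
The case $\wt A_{17}$ is Lemma~\ref{lem:A17}. In the cases \eqref{eq:parabolic}, Lemma~\ref{lem:general} and the parity found above show that the general surface has two components. Their invariants $(R^2,R\cdot D)$ are respectively
\[
(10,4),\ (8,4);\qquad(9,3),\ (9,3);\qquad(16,4),\ (2,4).
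\]
Any $X_p$ is a specialization of such a surface, so it is reducible. By (S2) its components are of Type II, so each has a single double curve. Hence there are exactly two components, and they have the same invariants.

By the table, the first component is $\wt D_{10}$ and the second is $\wt E_7$ or $\wt D_8$; or each is $\wt E_8$ or $\wt D_{10}'$; or they are $\wt D_{16}$ and $\wt A_1^*$. The leading term of a smoothing of $X_p$ is a nonzero section of $N_{D_1/X_1}\otimes N_{D_2/X_2}$. So $D_1^2+D_2^2\ge0$, which excludes $\wt D_8$ and $\wt D_{10}'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Part (1) of Theorem~\ref{thm:main} is Theorem~\ref{thm:ext} together with Corollary~\ref{cor:family}. Part (2) is Theorem~\ref{thm:semi}. By Propositions~\ref{prop:III} and \ref{prop:II}, every surface over $O_G$ has type $G$. It remains to show that every surface of type $G$ occurs. For $\wt A_{17}$ this is in Lemma~\ref{lem:A17}.

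In the other cases, the surfaces of type $G$ form an irreducible family. Indeed, the gluing is fixed by ordering the points of $B\cap C$ and, in Type III, choosing a square root of the coefficient at the vertex $0$. These data can be taken as parameters in the equation of $B$.

In Type III, assume $G=G^\rel$; then the family has $|G|$ moduli. In Type II, counting branch curves modulo automorphisms shows that the shapes $\wt D_{10}$, $\wt E_7$, $\wt E_8$, $\wt D_{16}$, $\wt A_1^*$ have $10$, $7$, $8$, $16$, $1$ moduli besides $j(D)$. So the three families have $18$, $17$, $18$ moduli.

By Corollary~\ref{cor:rel}, these are the dimensions of $\varphi(O_G)$. Hence the surfaces over $O_G$ are dense in the family, and every surface of type $G$ is $X_p$ for some $p$ in the closure of the stratum. In Type III, its rank forces $p\in O_G$ by Proposition~\ref{prop:constant}. In Type II, the rest of the closure is of Type III, so (S2) forces $p$ to lie in the stratum. \qed

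\end{document}
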